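# A short proof of the optimal Kullback–Leibler rate for mixture density estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compton, Lugosi, Mourtada, Qian and Zhivotovskiy proved that a mixture of $M$ arbitrary known densities can be estimated from $n$ samples with Kullback–Leibler error $O\big((M+\log M\log(1/\delta))/n\big)$, with probability $1-\delta$. We prove this with one integration by parts and three applications of Markov's inequality. The estimator is an average of Dirichlet posterior means, and no covering argument is used. The same proof gives the optimal rate for misspecified mixtures, which was left open. We also give short proofs of their model aggregation and ratio covering theorems.

## 1. Background and results

Let $p_1,\dots,p_M$, with $M\ge2$, be arbitrary probability densities on a measure space $(\mathcal X,\mu)$. Let $\Delta\subset\mathbb R^M$ be the probability simplex. A *mixture* is a density $p_\theta=\sum_j\theta_jp_j$ with $\theta\in\Delta$. We observe i.i.d. samples $X_1,\dots,X_n$ from an unknown mixture $p^*$, and measure error by $\mathrm{KL}(p,q)=\int p\log(p/q)\,d\mu$.

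### Previous results

The main theorem of Compton et al. [1, Theorem 6] gives an estimator such that, with probability at least $1-\delta$,
$$
\mathrm{KL}(p^*,\hat p)\le\frac{870030\,M+45000\log M\,\log(4/\delta)}{n}.
$$
Mourtada [2] had obtained this rate for discrete distributions. He also proved a matching lower bound for $n\ge M\ge5000$ and $e^{-n}<\delta<e^{-1}$. The contribution of [1] is the upper bound for arbitrary dictionaries.

The proof in [1], the only one I know of, has five stages:

1. Bound the local Hellinger entropy of the mixture class.
2. Run a Le Cam–Birgé tournament, based on robust tests, to find a Hellinger ball containing $p^*$.
3. Discretize that ball using a new ratio covering theorem for convex sets.
4. Smooth the resulting candidates, and compare their KL and Hellinger errors.
5. Aggregate them on fresh data by the method of [3], which uses a shifted-loss regret bound and Freedman's inequality.

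### The estimator and the main theorem

For an integer $\lambda\ge0$, put
$$
f_t(\theta)=\prod_{j=1}^M\theta_j^{\lambda}\prod_{i=1}^tp_\theta(X_i),
\qquad
\langle h\rangle_t=\frac{\int_\Delta h f_t\,d\theta}{\int_\Delta f_t\,d\theta},
\qquad
q_t=\sum_{j=1}^M\langle\theta_j\rangle_t\,p_j .
$$
Thus $q_t$ is the Bayes predictive density after $t$ observations, under the symmetric Dirichlet prior with parameter $\lambda+1$. Given $n\ge2$ and $\delta\in(0,1)$, set
$$
L=\log(3/\delta),\qquad \lambda=\lceil L/M\rceil,\qquad
T=\{\lceil n/2\rceil,\dots,n\},\qquad
\hat p=\frac1{|T|}\sum_{t\in T}q_{t-1}.
$$

**Theorem 1.** *For every dictionary and every mixture $p^*$, with probability at least $1-\delta$,*
$$
\mathrm{KL}(p^*,\hat p)\le\frac{48\,M+132\log M\,\log(3/\delta)}{n}.
$$

### What is new

Theorem 1 has the same hypotheses as [1, Theorem 6] and smaller constants. Its complete proof is Section 2. It uses no entropy bound, test, ratio cover, sample splitting or Freedman inequality.

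The key step is inequality (2) below. It bounds the leave-one-out error of the posterior mean and the largest value of $p^*/q_t$ at the same time. The covering and smoothing stages of [1] serve to control such density ratios. Here that control is one more term in the same formula.

The method also yields the following results, none of which is needed for Theorem 1.

- **Misspecification (Section 3).** The same bound holds for the excess risk when the true density is not a mixture. The previous bound [1, Proposition 4] was of order $\big(M\log^2(nM)+\log(nM)\log(1/\delta)\big)/n$. This settles the convex aggregation case of the open question in [1, Section 7].
- **Expected risk (Section 3).** The uniform prior gives expected error at most $(M-1)/(n+1)$. The previous bound [1, Corollary 3] was $1.1\cdot10^7M/n$.
- **Model aggregation (Section 4).** We recover [1, Theorem 1] with a smaller constant.

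Section 5 gives an independent short proof of the ratio covering theorem [1, Theorem 3].

### Sources of ideas

The predictor $q_t$ is Cover's universal portfolio [4] with a Dirichlet prior. Lemma 2 is an infinitesimal form of the argument of Blum and Kalai [5], who shrink the simplex towards the comparator. Smoothing at level $\log(1/\delta)/M$ comes from [2].

Aden-Ali, Cherapanamjeri, Shetty and Zhivotovskiy [6] turned leave-one-out bounds into high-probability bounds for bounded losses, using suffix averaging with a reverse and a forward martingale. We follow that scheme. Lemma 3 combines a standard exponential inequality for likelihood ratios (see [7]) with a comparison of divergences under a ratio bound (compare [8, Lemma 5]).

## 2. Proof of Theorem 1

Let $P$ be the law of the observations, and write $P[h]=\int h\,dP$ and $p^*=p_{\theta^*}$. The only property of $P$ that we use is
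$$
p^*>0\quad P\text{-a.s.},\qquad\text{and}\qquad P[q/p^*]\le1\quad\text{for every mixture }q. \tag{1}
$$
We will bound $\mathcal E(q)=P[\log(p^*/q)]$ at $q=\hat p$. When $P$ has density $p^*$, property (1) is immediate and $\mathcal E(q)=\mathrm{KL}(p^*,q)$.

Almost surely every $p^*(X_i)$ is positive. Then each $f_t$ is a polynomial that is positive in the relative interior of $\Delta$, so $q_t$ is well defined.

### A leave-one-out inequality

Let $q_t^{-i}$ be the predictor computed from $X_1,\dots,X_t$ with $X_i$ removed. In particular $q_t^{-t}=q_{t-1}$. For $\lambda\ge1$, define the finite positive quantity
$$
R_t=\sum_{j=1}^M\theta_j^*\,\langle1/\theta_j\rangle_t .
$$

**Lemma 2.** *For $\lambda\ge1$ and $t\ge1$, we have $p^*\le R_t\,q_t$ pointwise, and*
$$
\sum_{i=1}^t\frac{p^*(X_i)}{q_t^{-i}(X_i)}+\lambda R_t\le t+(\lambda+1)M-1. \tag{2}
$$
*For $\lambda=0$, inequality (2) holds with the term $\lambda R_t$ omitted.*

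*Proof.* By Jensen's inequality, $\theta_j^*/\langle\theta_j\rangle_t\le\theta_j^*\langle1/\theta_j\rangle_t\le R_t$ for each $j$. This gives $p^*\le R_tq_t$.

On the $(M-1)$-dimensional simplex, the vector field $v(\theta)=\theta^*-\theta$ has divergence $-(M-1)$ and never points outward. The divergence theorem gives $\int_\Delta\operatorname{div}(f_tv)\le0$, that is,
$$
\langle v\cdot\nabla\log f_t\rangle_t\le M-1 .
$$
Every factor of $f_t$ is linear in $\theta$, so
$$
v\cdot\nabla\log f_t=\sum_{i=1}^t\Big(\frac{p^*(X_i)}{p_\theta(X_i)}-1\Big)+\lambda\sum_{j=1}^M\Big(\frac{\theta_j^*}{\theta_j}-1\Big).
$$
Dividing $f_t$ by $p_\theta(X_i)$ removes the $i$-th observation. Hence $\langle1/p_\theta(X_i)\rangle_t=1/q_t^{-i}(X_i)$, and (2) follows. ∎

### From sequential loss to risk

The next lemma applies to any sequence of predictors. It requires a ratio bound only for their average.

**Lemma 3.** *Let $T$ be a set of $k$ consecutive positive integers. For $t\in T$, let $q_{t-1}$ be a $P$-a.s. positive mixture determined by $X_1,\dots,X_{t-1}$. Put*
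$$
\bar q=\frac1k\sum_{t\in T}q_{t-1},\qquad S=\sum_{t\in T}\log\frac{p^*(X_t)}{q_{t-1}(X_t)} .
$$
*Fix $b\ge2$ and $L>0$. With probability at least $1-e^{-L}$, the following implication holds:*
$$
p^*\le e^b\,\bar q\ \text{ pointwise}\quad\Longrightarrow\quad\mathcal E(\bar q)\le\frac{6(S+bL)}{k}.
$$

*Proof.* The functional $D(q)=1-P[(q/p^*)^{1/b}]$ is convex in $q$. Given the past, the mean of $(q_{t-1}(X_t)/p^*(X_t))^{1/b}$ is $1-D(q_{t-1})\le e^{-D(q_{t-1})}$. Therefore
$$
\mathbb E\exp\Big(\sum_{t\in T}D(q_{t-1})-S/b\Big)\le1 .
$$
By convexity and Markov's inequality, with probability at least $1-e^{-L}$,
$$
kD(\bar q)\le\sum_{t\in T}D(q_{t-1})\le S/b+L .
$$

Next, for $u\ge e^{-b}$,
$$
-\log u\le5(u-1)+6b\,(1-u^{1/b}). \tag{3}
$$
Indeed, the right side minus the left side vanishes at $u=1$, as does its derivative. Its second derivative is
$$
u^{-2}\big(6(1-1/b)\,u^{1/b}-1\big)\ge u^{-2}(3/e-1)>0 .
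$$
If $p^*\le e^b\bar q$, substitute $u=\bar q/p^*$ in (3) and integrate against $P$. By (1), this gives $\mathcal E(\bar q)\le6bD(\bar q)$, which proves the lemma. ∎

### Proof of the theorem

Let $S$ be as in Lemma 3, with $\bar q=\hat p$. Put $k=|T|=\lfloor n/2\rfloor+1$ and $a=(\lambda+1)M$. Since $n/2\le k\le n$, we have $\sum_{t\in T}1/t\le2$.

**Step 1: a joint bound on the loss and the ratios.** For $t\in T$, define
$$
Y_t=\frac{p^*(X_t)}{q_{t-1}(X_t)}\exp\Big(\frac{\lambda R_t-a}{t}\Big).
$$
Swapping $X_t$ with $X_i$, for $i\le t$, preserves the law of the sample. It also leaves $R_t$ and $Y_{t+1},\dots,Y_n$ unchanged. By (2), the average of $Y_t$ over these $t$ swaps is at most
$$
\Big(1+\frac{a-\lambda R_t}{t}\Big)\exp\Big(-\frac{a-\lambda R_t}{t}\Big)\le1 .
$$
Hence $\mathbb E[Y_tY_{t+1}\cdots Y_n]\le\mathbb E[Y_{t+1}\cdots Y_n]$, and by induction $\mathbb E\prod_{t\in T}Y_t\le1$. By Markov's inequality, with probability at least $1-\delta/3$,
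$$
S+\frac\lambda n\sum_{t\in T}R_t\le2a+L. \tag{4}
$$

**Step 2: separating the two terms.** By (1) and successive conditioning, $\mathbb Ee^{-S}\le1$. So $S\ge-L$ with probability at least $1-\delta/3$. Suppose that this and (4) both hold. The choice of $\lambda$ gives $a\le2M+L$, $a\le2\lambda M$ and $L\le\lambda M$. Therefore
$$
S\le4M+3L,\qquad\sum_{t\in T}R_t\le\frac n\lambda(2a+2L)\le6Mn .
$$
By Lemma 2 and the arithmetic–harmonic mean inequality,
$$
\hat p\ \ge\ \frac1k\sum_{t\in T\setminus\{n\}}q_t\ \ge\ \frac{p^*}{k}\sum_{t\in T\setminus\{n\}}\frac1{R_t}\ \ge\ \frac{(k-1)^2}{6Mnk}\,p^*\ \ge\ \frac{p^*}{36M}.
$$
The last step uses $k-1\ge k/2$ and $k-1\ge n/3$, which hold for $n\ge2$.

**Step 3: conclusion.** Apply Lemma 3 with $b=\log(36M)$, at a further cost of $\delta/3$ in probability. With probability at least $1-\delta$,
$$
\mathcal E(\hat p)\le\frac{12}{n}\big(4M+3L+L\log(36M)\big)\le\frac{48M+132L\log M}{n},
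$$
because $3+\log36\le10\log2\le10\log M$. ∎

## 3. Misspecification and expected risk

**Corollary 4.** *Let the observations have an arbitrary density $g$. With probability at least $1-\delta$, the estimator of Theorem 1 satisfies*
$$
\mathrm{KL}(g,\hat p)\le\min_{\theta\in\Delta}\mathrm{KL}(g,p_\theta)+\frac{48M+132\log M\,\log(3/\delta)}{n}.
$$
*For the uniform prior $(\lambda=0)$, the Bayes predictive density $q_n$ satisfies*
$$
\mathbb E\,\mathrm{KL}(g,q_n)\le\min_{\theta\in\Delta}\mathrm{KL}(g,p_\theta)+\log\Big(1+\frac{M-1}{n+1}\Big).
$$

*Proof.* Fatou's lemma, applied to the nonnegative integrand $g\log(g/p_\theta)-g+p_\theta$, shows that $\theta\mapsto\mathrm{KL}(g,p_\theta)$ is lower semicontinuous. So the minimum is attained at some mixture $p^*$. If the minimum is infinite, there is nothing to prove, however the estimators are defined when $f_t\equiv0$. Otherwise $p^*>0$ holds $P$-a.s., and
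$$
\mathcal E(q)=\mathrm{KL}(g,q)-\mathrm{KL}(g,p^*).
$$

Property (1) is now the classical first-order optimality condition (see [9]). To check it, let $u=q/p^*$ for a mixture $q$. Comparing $p^*$ with $(1-s)p^*+sq$ gives
$$
P\big[s^{-1}\log(1+s(u-1))\big]\le0\qquad(0<s\le1/2).
$$
The integrand is at least $-2$. Letting $s\downarrow0$, Fatou's lemma gives $P[u-1]\le0$. Section 2 used only (1), so the first claim follows.

For the second claim, take expectations in (2) with $\lambda=0$ and $t=n+1$. The $n+1$ summands have the same law, so
$$
\mathbb E\,P[p^*/q_n]\le\frac{n+M}{n+1}.
$$
Jensen's inequality finishes the proof. ∎

For a dictionary of point masses, the second bound is the classical guarantee for Laplace's add-one rule (see [2]). It therefore holds unchanged for every dictionary.

## 4. Model aggregation

Now suppose that $p^*\in\{p_1,\dots,p_M\}$. We use a tempered form of the progressive mixture rule of Barron, Catoni and Yang (see [10]). With $L=\log(3/\delta)>1$, redefine
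$$
q_t=\sum_jw_{t,j}\,p_j,\qquad w_{t,j}\propto\prod_{i\le t}p_j(X_i)^{1/L},\qquad\bar q=\frac1n\sum_{t=1}^nq_{t-1},
$$
where the weights $w_{t,j}$ sum to one over $j$.

**Theorem 5.** *With probability at least $1-\delta$,*
$$
\mathrm{KL}(p^*,\bar q)\le\frac{12\log(2M)\log(3/\delta)}{n}.
$$

*Proof.* Let $\Lambda_{t,j}=\prod_{i\le t}p_j(X_i)/p^*(X_i)$ and $Z_t=\frac1M\sum_j\Lambda_{t,j}^{1/L}$. By Jensen's inequality,
$$
Z_t/Z_{t-1}\le\big(q_{t-1}(X_t)/p^*(X_t)\big)^{1/L}.
$$
Since $Z_0=1$ and $Z_n\ge1/M$, the sum $S$ of Lemma 3 with $T=\{1,\dots,n\}$ satisfies $S\le L\log M$.

By (1), $\frac1M\sum_j\Lambda_{t,j}$ is a nonnegative supermartingale starting at $1$. By Ville's maximal inequality, it never exceeds $e^L$, with probability at least $1-e^{-L}$. On that event, Jensen's inequality gives $Z_t\le e$ for all $t$. The weight of $p^*$ in $q_t$ is $1/(MZ_t)$, so $p^*\le eM\bar q$. Apply Lemma 3 with $b=\log(4M)\ge2$. ∎

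The uniform mixture always has error at most $\log M$. Using whichever estimator has the smaller bound recovers the guarantee $\min\{75\log(2M)\log(2/\delta)/n,\ \log M\}$ of [1, Theorem 1]. We do not address misspecified model aggregation.

## 5. Ratio covers

A subset $A$ of $K\subset\mathbb R_+^d$ is an *$\alpha$-ratio cover* of $K$ if every $x\in K$ satisfies $x\le\alpha y$ coordinatewise for some $y\in A$. Theorem 3 of [1] states that every compact convex $K$ has a $32$-ratio cover with at most $2^{8d}$ points. That paper gives two arguments. One is an induction on the dimension with a four-part construction, and the other uses the $\varepsilon$-net theorem for VC classes.

**Theorem 6.** *For every $\varepsilon>0$, every compact convex set $K\subset\mathbb R_+^d$ has a $(1+\varepsilon)$-ratio cover with at most $\binom{d+\lfloor d/\varepsilon\rfloor}{d}$ points. In particular, it has a $2$-ratio cover with at most $4^d$ points.*

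*Proof.* We may assume that $K$ contains a nonzero point. Discard the coordinates that vanish identically on $K$. By convexity, $K$ then contains a point with all coordinates positive. Let $z$ maximize $\prod_jz_j$ over $K$. For $x\in K$, the derivative of $s\mapsto\sum_j\log(z_j+s(x_j-z_j))$ at $0$ is nonpositive, so
$$
\sum_jx_j/z_j\le d .
$$
Give $x$ the label $\big(\lfloor x_j/(\varepsilon z_j)\rfloor\big)_j$. This is a nonnegative integer vector with sum at most $\lfloor d/\varepsilon\rfloor$, so at most $\binom{d+\lfloor d/\varepsilon\rfloor}{d}$ labels occur. Choose one representative $y\in K$ for each. If $x$ has the same label as $y$, then
$$
x\le y+\varepsilon z=(1+\varepsilon)\,\frac{y+\varepsilon z}{1+\varepsilon}.
$$
The points $(y+\varepsilon z)/(1+\varepsilon)$ lie in $K$ by convexity, and they form the required cover. ∎

The point $z$ is Nash's bargaining solution [11], also known as the proportionally fair point. Choosing one representative per cell goes back to Papadimitriou and Yannakakis [12], and averaging representatives with a central point appears in a warm-up in [1]. Taking the Nash point as the centre lets a uniform grid suffice. For fixed $\varepsilon$ and large $d$, the VC argument [1, Theorem 5] gives a smaller exponential base than Theorem 6.
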